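\documentclass[11pt]{article}
\usepackage{amsfonts, amsthm, amsmath, amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{On the altitude of graphs \\ with even maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The altitude of a simple graph is the largest $\ell$ such that every linear ordering of its edges has an increasing path with $\ell$ edges.
Yuster and Alon showed that the largest altitude of a graph with maximum degree $k$ is $k$ or $k+1$, and left open which.
For $k=2$ and $k=3$ it is $k+1$.
We prove that it is $k$ for every sufficiently large even $k$.
In fact, the edges of every graph with such a maximum degree can be ordered so that no increasing trail has more than $k$ edges.
Hence the Graham--Kleitman bound for trails is attained by all regular graphs of large even degree.
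We also lower the upper bound on the altitude of planar graphs from 9 to 8.
\end{abstract}

\section{Introduction}
The \emph{altitude} $\alpha(G)$ of a simple graph $G$ is the largest $\ell$ such that every linear ordering of $E(G)$ has an increasing path with $\ell$ edges.
Define $\alpha^*(G)$ in the same way with trails in place of paths, so that $\alpha(G)\leq\alpha^*(G)$.
The study of these parameters goes back to Chv\'atal and Koml\'os~\cite{ck}.
Graham and Kleitman~\cite{gk} proved that $\alpha^*(G)$ is at least the average degree of $G$, and that $\alpha^*(K_n)=n-1$ for $n\neq 3,5$.

Let $\alpha_k$ be the largest altitude of a graph with maximum degree $k$.
Yuster~\cite{yuster} introduced this function and proved $(1-o(1))k\leq\alpha_k\leq k+1$.
The upper bound comes from listing the colour classes given by Vizing's theorem one after another.
Alon~\cite{alon} applied the Graham--Kleitman bound to regular graphs of large girth, obtaining
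$$k\leq\alpha_k\leq k+1,$$
and left open which of the two values is correct.
Odd cycles show that $\alpha_2=3$, and Mynhardt, Burger, Clark, Falvai and Henderson~\cite{cubic} found cubic graphs of altitude 4.
To our knowledge, $\alpha_k$ was not known for any $k\geq4$.

We prove that $\alpha_k=k$ for all sufficiently large even $k$.
More strongly, every $k$-regular graph then has $\alpha^*(G)=k$, whether or not it is $k$-edge-colourable.
We do not determine $\alpha_k$ for odd $k$.
For large odd $k$ we obtain the bound $k$ only for graphs in which some matching covers the vertices of degree $k$.
The orderings we use also give a short proof that planar graphs have altitude at most 8, improving the bound 9 of Roditty, Shoham and Yuster~\cite{rsy}.

\section{The Proofs}
Write $[k]=\{1,\dots,k\}$.
A graph is \emph{even} if all its degrees are even.
We use Petersen's theorem that a regular multigraph of even degree, with loops allowed, decomposes into 2-factors.

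Our orderings interleave matchings, as in~\cite{yuster}, with star forests, as in~\cite{rsy}.
The first lemma says when this can be done without loss.

\begin{lemma}\label{lem:order}
Let $F$ be a subgraph of $G$ with a proper edge-colouring by colours from $[k]$.
For each vertex $v$, let $S(v)\subseteq[k-1]$ be a set with no two consecutive elements, such that for every $s\in S(v)$ the colours $s$ and $s+1$ are both missing at $v$.
Suppose that the edges outside $F$ can be oriented and numbered so that every arc $v\to u$ has a number in $S(v)\setminus S(u)$, and arcs with a common tail have distinct numbers.
Then $\alpha^*(G)\leq k$.
\end{lemma}

\begin{proof}
Give time $c$ to each edge of colour $c$, and time $s+\frac12$ to each arc with number $s$.
Order the edges by time, breaking ties arbitrarily.
For an edge $e$ with an end $x$, define $a(e,x)\in[k]$ as follows.
If $e$ has colour $c$, then $a(e,x)=c$.
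If $e$ is an arc with number $s$, then $a(e,x)=s$ when $x$ is its head, and $a(e,x)=s+1$ when $x$ is its tail.
It suffices to show that
\begin{equation}\label{eq:step}
a(e',y)<a(e,x)\qquad\text{whenever $e=yx$ and $e'$ is an earlier edge at $y$,}
\end{equation}
for then the values of $a$ increase strictly along every increasing trail.

Suppose that $e$ has colour $c$.
If $e'$ is coloured or is an arc into $y$, then its colour or number is at most $c-1$.
If $e'$ is an arc out of $y$, then its number $s'$ is at most $c-1$, and $s'+1\neq c$ because $c$ is present at $y$.
So $a(e',y)\leq c-1$.

Suppose that $e$ is an arc $y\to x$ with number $s$, so that $s\in S(y)$.
The colour or number of $e'$ is at most $s$, and the hypotheses show that it is not $s$.
If $e'$ is an arc out of $y$, then its number is not $s-1$ either.
So $a(e',y)\leq s-1$.

Finally, suppose that $e$ is an arc $x\to y$ with number $s$, so that $s\notin S(y)$.
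The colour or number of $e'$ is at most $s$, and it is not $s$ if $e'$ is an arc out of $y$.
So $a(e',y)\leq s$.
This proves (\ref{eq:step}).
\end{proof}

For even $k$, a \emph{$k$-frame} is a subgraph with a proper edge-colouring from $[k]$ such that the colours at each vertex are even in number and, read in increasing order, are odd, even, odd, even, and so on.
The colours missing at a vertex $v$ then split in a unique way into pairs $\{s,s+1\}$.
Call these numbers $s$ the \emph{slots} of $v$, and let $S(v)$ be the set of slots.
If $G$ is $k$-regular, then the edges outside a frame form an even graph.
In an Eulerian orientation of that graph, every vertex has exactly as many outgoing arcs as slots.
We will find a frame that is random enough for the arcs to be matched to the slots.
This use of random lists and Hall's theorem is modelled on work on star arboricity~\cite{amr}.
The difficulty is that we have no spare colour.

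We first choose the order of the frame's edges at each vertex, and only then their colours.
A \emph{schedule} consists of a subgraph with red and blue edges and, at each vertex, a linear order of the incident edges that reads red, blue, \dots, red, blue.
It \emph{covers} the vertices at which this order is nonempty.
A \emph{step at $x$} is a pair $(e,e')$ such that $e'$ immediately follows $e$ at $x$.
A \emph{chain} is a sequence of edges in which any two consecutive terms form a step.
The \emph{depth} of a schedule is the supremum of the number of terms in a chain.
A vertex is \emph{early} if one of its edges is first at both of its ends, and \emph{late} if one of its edges is last at both of its ends.

Linear orders at the vertices of a forest always extend to one linear order of its edges, as we see by adding one leaf at a time.
Consequently,
\begin{equation}\label{eq:closed}
\text{if an edge occurs twice in a chain, then the edges of the chain contain a cycle.}
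\end{equation}

A \emph{knot} is an even cycle, or a pair of odd cycles with exactly one common vertex.
The union of two edge-disjoint cycles with a common vertex contains a knot.
Indeed, if they have two common vertices, then their union is 2-connected and is not a cycle, so it contains an even cycle.
In particular, an even graph with no knot has maximum degree at most 2.

For each vertex $v$ of a knot, the whole knot has a schedule of depth at most 4 in which $v$ is early.
To see this, colour the edges alternately along an Euler tour.
For an even cycle, put the red edges before the blue ones.
Otherwise, the common vertex $z$ has two red edges $za,za'$ in one cycle and two blue edges in the other, and we may assume that $a'\neq v$.
Take first all red edges except $za'$, then one blue edge at $z$, then $za'$, and then the remaining blue edges.
Reversing all orders and swapping red with blue gives a schedule in which $v$ is late.

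\begin{lemma}\label{lem:girth}
An even graph $J$ with maximum degree at most 4 and no cycle of length at most 1000 has a schedule of depth at most 7 that covers every vertex of degree 4.
\end{lemma}

\begin{proof}
Let $F$ be the union of a maximal family of edge-disjoint knots in $J$, each coloured alternately along an Euler tour.
The remaining edges form an even graph with no knot, so $F$ meets every vertex of degree 4.
Each vertex has equally many red and blue edges.

At a vertex of degree 4 in $F$, pair the two red edges and pair the two blue edges.
At a vertex of degree 2 in $F$, pair its two edges.
Following these pairs partitions $E(F)$ into closed trails, each with more than 1000 edges.
Call two edges of $F$ \emph{close} if their distance in the line graph of $F$ is 1, 2 or 3.
An edge is close to at most $2(3+9+27)=78$ others.
If the vertices of a graph of maximum degree $\Delta$ are partitioned into classes of size at least $2e\Delta$, then some independent set meets every class (see Chapter 5 of~\cite{as}).
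So we can choose one \emph{special} edge in each trail, no two of them close.

We give every edge a \emph{rank} at each of its ends: 1 or 3 if it is red, and 2 or 4 if it is blue.
We require that
\begin{itemize}
\item an edge that is not special has the same rank at both ends;
\item two edges paired at a vertex of degree 4 have different ranks there;
\item the ranks at a vertex of degree 2 are $1,2$ or $3,4$.
\end{itemize}
These conditions can be met by going once around each trail, from one end of its special edge to the other.
Ordering the edges at each vertex by rank gives a schedule in which every step raises the rank by one.

A chain with no special edge among its interior terms therefore has at most 4 terms.
Suppose that a chain has two special terms, and choose them with no special term in between.
They are not close, so they are the same edge.
By (\ref{eq:closed}), $J$ has a triangle, which is false.
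Hence a chain has at most one special term, and so at most 7 terms.
\end{proof}

The next lemma drops the girth condition and lets us make any well separated vertices early or late.

\begin{lemma}\label{lem:local}
Let $H$ be an 8-regular graph.
To each pair of disjoint vertex sets $X,Y$, such that any two vertices of $X\cup Y$ are at distance more than 5000, one can assign a schedule in $H$ with the following properties.
Its depth is at most 120.
The vertices of $X$ are early and those of $Y$ are late.
The edges at a vertex $v$, with their colours and order, depend only on which vertices within distance 2000 of $v$ belong to $X$ and which to $Y$.
\end{lemma}

\begin{proof}
Remove from $H$ a maximal family $\mathcal K$ of edge-disjoint knots with at most 2000 edges each.
Then remove a maximal family of edge-disjoint cycles of length at most 1000.
By the maximality of $\mathcal K$, these cycles are vertex-disjoint.
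What remains is an even graph $J$ with no cycle of length at most 1000.
Every vertex that lies on no knot of $\mathcal K$ has degree at least 6 in $J$.

Adding loops and applying Petersen's theorem, split $J$ into even graphs $J_1,J_2$ of maximum degree at most 4.
Apply Lemma~\ref{lem:girth} to both, and at each vertex put the scheduled edges of $J_1$ before those of $J_2$.
This gives a \emph{base schedule} of depth at most 14.
A vertex of degree at least 6 in $J$ has degree 4 in $J_1$ or in $J_2$, so it is covered.

For each vertex $v$, fix one of the following operations, which makes $v$ early.
\begin{itemize}
\item If $v$ lies on a knot of $\mathcal K$, take such a knot with a schedule of depth at most 4 in which $v$ is early.
Add its edges, placing them before all other edges at each vertex.
\item Otherwise, let $vw$ be the first edge at $v$ in the base schedule.
In the order at $w$, exchange $vw$ with the first edge at $w$.
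Both are red.
Call $w$ an \emph{exchange vertex}.
\end{itemize}
Fix in the symmetric way an operation that makes $v$ late.
Perform these operations for the vertices of $X$ and $Y$, respectively.
Each operation takes place within distance 2000 of its vertex, so different operations are more than 1000 apart.
It only remains to bound the depth.

Consider first a chain that uses only edges of $J$.
Cutting it at all its steps at exchange vertices leaves chains of the base schedule, each with at most 14 terms.
Two successive cuts occur at vertices within distance 14, so all cuts occur at the same vertex $w$.
There are at most 7 distinct steps at $w$.
If there were 8 cuts, then some edge would occur twice among at most $7\cdot14+1$ consecutive terms, and (\ref{eq:closed}) would give a cycle in $J$ of length less than 1000.
So there are at most 7 cuts, and the chain has at most 112 terms.

A chain cannot enter a knot that was placed first, and it cannot leave a knot that was placed last.
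So a general chain has at most $4+112+4=120$ terms.
\end{proof}

We now turn these schedules into random frames.
Put $R=10^4$.

\begin{lemma}\label{lem:random}
There is an absolute constant $p>0$ with the following property.
Let $H$ be an 8-regular graph and let $b$ be even, with $1000\leq b<2000$.
Then $H$ has a random $b$-frame, determined by independent variables attached to its vertices and edges, such that
\begin{itemize}
\item[(a)] $S(v)$ depends only on the variables in the ball of radius $R$ around $v$;
\item[(b)] $\Pr[c\notin S(v)]\geq p$ for every vertex $v$ and every $c\in[b]$;
\item[(c)] $\Pr[1\in S(v)\setminus S(u)]\geq p$ for any distinct nonadjacent vertices $u,v$.
\end{itemize}
\end{lemma}

\begin{proof}
Give each vertex a uniformly random mark from $\{-1,0,1\}$, and each edge $e$ a uniformly random number $\rho(e)\in[b]$.
Let $X$ be the set of vertices with mark $-1$ for which all other vertices within distance 5000 have mark 0.
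Define $Y$ in the same way with mark 1, and take the schedule given by Lemma~\ref{lem:local}.

Say that an integer \emph{fits} a red edge if it is odd, and a blue edge if it is even.
Define $f(e)$ recursively as the least integer that fits $e$, is at least $\rho(e)$, and exceeds $f(e')$ for every step $(e',e)$.
Let $g(e)=b+1-\ell(e)$, where $\ell(e)$ is the largest number of terms in a chain starting with $e$.
Red and blue edges alternate along a chain, and a chain that cannot be extended ends with a blue edge.
Hence $g(e)$ fits $e$, and $b-119\leq g(e)\leq b$.
Both $f$ and $g$ increase strictly at every step.
So giving each edge $e$ of the schedule the colour $\min\{f(e),g(e)\}$ produces a $b$-frame.

The colours at $v$ are determined by the schedule and the numbers $\rho$ within distance 121 of $v$.
The schedule at a vertex is determined by the marks within distance 7000 of it.
This proves (a).

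For (b), note that $b$ is never a slot, and that $c$ is not a slot of $v$ if colour $c$ or $c+1$ is present at $v$.
Let $c\leq500$, and suppose that $v\in X$ and that the first edge $e$ at $v$ has $\rho(e)=c$.
Since $e$ is first at both ends, $f(e)\in\{c,c+1\}$, while $g(e)>501$.
So $e$ has colour $c$ or $c+1$.

Next let $500<c<b$.
Suppose that $v\in Y$, that the last edge $e$ at $v$ has $\rho(e)=c$, and that $\rho=1$ on all other edges within distance 121 of $v$.
Then $f(e')\leq120$ for every step $(e',e)$, so $f(e)\in\{c,c+1\}$.
As $g(e)=b$, the colour of $e$ is again $c$ or $c+1$.

For (c), suppose that $u\in X$, that the first edge at $u$ has $\rho=1$, and that all edges of $H$ at $v$ have $\rho=3$.
These conditions concern different edges, because $u$ and $v$ are nonadjacent.
Colour 1 is then present at $u$, while colours 1 and 2 are missing at $v$.

Each of these three events is obtained by prescribing a bounded number of marks and then a bounded number of values of $\rho$.
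So each has probability at least an absolute constant $p>0$.
\end{proof}

We can now prove the main theorem.
We have not tried to optimize the constant $k_0$, which is very large.

\begin{theorem}\label{thm:main}
There is a $k_0$ such that, for every even $k\geq k_0$, every graph $G$ with maximum degree at most $k$ satisfies $\alpha^*(G)\leq k$.
\end{theorem}

\begin{proof}
Since $G$ is a subgraph of a simple $k$-regular graph, we may assume that it is $k$-regular.
Let $t=\lfloor k/1000\rfloor$, and partition $[k]$ into intervals $I_1,\dots,I_t$ whose lengths are even and lie in $[1000,2000)$.
Decompose $G$ into $k/2$ two-factors, and combine $4t$ of them into edge-disjoint spanning 8-regular graphs $H_1,\dots,H_t$.
Orient each cycle of the other two-factors cyclically.
Let $N^+(v)$ be the resulting set of out-neighbours of $v$, so that $|N^+(v)|\geq k/4$.

Independently for each $i$, apply Lemma~\ref{lem:random} to $H_i$ with $b=|I_i|$, and shift the colours into $I_i$.
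The union $F$ of these frames is a $k$-frame, and the slots of a vertex are its shifted slots in the separate frames.
The edges of the graphs $H_i$ that are not in $F$ form an even graph, which we give an Eulerian orientation.
Now all edges outside $F$ are oriented, and the set $O(v)\supseteq N^+(v)$ of out-neighbours of $v$ satisfies
$$|O(v)|=\frac{k-d_F(v)}{2}=|S(v)|.$$

Say that $u$ \emph{accepts} $c\in[k]$ if $c\notin S(u)$.
Let $M=8^{2R+1}$, which bounds the size of a ball of radius $2R$ in any $H_i$, and let $\epsilon=p/(4000M)$.
Let $A_v$ be the event that one of the following fails.
\begin{itemize}
\item[(i)] Every $c\in[k]$ is accepted by at least $\epsilon k$ vertices of $N^+(v)$.
\item[(ii)] Every neighbour of $v$ accepts at least $\epsilon k$ slots of $v$.
\item[(iii)] If $U\subseteq N(v)$ and $C\subseteq[k]$ both have size at least $\epsilon k$, then some vertex of $U$ accepts some element of $C$.
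\end{itemize}
Here $N(v)$ is the neighbourhood of $v$ in $G$.
We claim that $\Pr[A_v]\leq e^{-\Omega(k)}$.

Any set of $m$ vertices contains at least $m/M$ vertices whose pairwise distances in $H_i$ exceed $2R$.
By Lemma~\ref{lem:random}(a) and (b), these vertices accept a given $c\in I_i$ independently, each with probability at least $p$.
Apply this to $N^+(v)$.
Since $pk/(4M)\geq2\epsilon k$, Chernoff's bound and a union bound over $c$ show that (i) fails with probability $e^{-\Omega(k)}$.

Let $u$ be a neighbour of $v$.
At least $t-1\geq k/2000$ of the graphs $H_i$ do not contain the edge $uv$.
For each of them, Lemma~\ref{lem:random}(c) shows that, with probability at least $p$, the vertex $u$ accepts a slot of $v$ in $I_i$.
These events are independent and $pk/2000\geq2\epsilon k$.
So Chernoff's bound and a union bound over $u$ show that (ii) fails with probability $e^{-\Omega(k)}$.

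Given $U$ and $C$ as in (iii), the set $C$ meets at least $\epsilon k/2000$ intervals.
For each such interval $I_i$, choose one element of $C\cap I_i$, and choose at least $\epsilon k/M$ vertices of $U$ whose pairwise distances in $H_i$ exceed $2R$.
All the resulting acceptance events are independent.
Hence (iii) fails with probability at most
$$4^k(1-p)^{\epsilon^2k^2/(2000M)}=e^{-\Omega(k^2)},$$
and the claim follows.

The event $A_v$ is determined by the sets $S(x)$ for $x\in N[v]=N(v)\cup\{v\}$.
So $A_v$ and $A_w$ depend on a common variable only if, for some $i$, a vertex of $N[w]$ is within distance $2R$ in $H_i$ of a vertex of $N[v]$.
For a given $v$, there are at most $tM(k+1)^2$ such vertices $w$.
The Lov\'asz Local Lemma~\cite{as} states that events of probability at most $q$, each mutually independent of all but $D$ others, can all be avoided if $eq(D+1)\leq1$.
For large $k$ we can therefore fix an outcome in which no $A_v$ occurs.

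We now match $O(v)$ to $S(v)$, for each $v$, so that every out-neighbour accepts the slot matched to it.
Write $m=|O(v)|=|S(v)|$.
By Hall's theorem, it suffices to prove $|U|+|C|\leq m$ for all nonempty $U\subseteq O(v)$ and $C\subseteq S(v)$ such that no vertex of $U$ accepts an element of $C$.
By (i) we have $|U|\leq m-\epsilon k$, and by (ii) we have $|C|\leq m-\epsilon k$.
By (iii), one of the two sets has size less than $\epsilon k$.
The required inequality follows.

Number each arc $v\to u$ by the slot of $v$ matched to $u$.
Lemma~\ref{lem:order} now gives $\alpha^*(G)\leq k$.
\end{proof}

\begin{corollary}
Let $k>k_0$.
If $k$ is even, then $\alpha_k=k$, and every $k$-regular graph $G$ has $\alpha^*(G)=k$.
If $k$ is odd, then $\alpha^*(G)\leq k$ for every graph $G$ of maximum degree $k$ in which some matching covers all vertices of degree $k$.
\end{corollary}

\begin{proof}
Let $k$ be even.
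The upper bounds follow from Theorem~\ref{thm:main}.
Every $k$-regular graph has $\alpha^*(G)\geq k$ by the Graham--Kleitman bound.
As in~\cite{alon}, take a $k$-regular graph of girth greater than $k$, which exists by~\cite{es}.
In it every trail with $k$ edges is a path, so $\alpha_k\geq k$.

If $k$ is odd, delete the matching, order the other edges by Theorem~\ref{thm:main}, and put the matching last.
An increasing trail has at most $k-1$ edges outside the matching and at most one inside it.
\end{proof}

We end with planar graphs, for which Lemma~\ref{lem:order} can be applied with no coloured edges at all.

\begin{theorem}
Every planar graph $G$ satisfies $\alpha^*(G)\leq8$.
\end{theorem}

\begin{proof}
By the Four Colour Theorem, we can choose each $S(v)$ from among the sets
$$\{1,3,6\},\qquad\{1,4,7\},\qquad\{2,4,6\},\qquad\{2,5,7\}$$
so that adjacent vertices receive different sets.
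Any two of these sets share at most one element, and no three share an element.
Say that an edge $uv$ may use the pairs $(v,s)$ with $s\in S(v)\setminus S(u)$ and the pairs $(u,s)$ with $s\in S(u)\setminus S(v)$.
By Lemma~\ref{lem:order} with $k=8$, it suffices to give distinct usable pairs to all edges.

We check Hall's condition for the edge set of a subgraph $G'$ with no isolated vertices.
We may assume that $G'$ is connected, since different components use different pairs.
Let $G'$ have $n$ vertices, of which $w$ lie on triangles of $G'$.
Every vertex $v$ of $G'$ supplies at least two usable pairs $(v,s)$, and a vertex on a triangle supplies three.
So we need $|E(G')|\leq2n+w$, which is clear if $n\leq3$.
Otherwise, let $T$ be the number of triangular faces in a plane drawing of $G'$.
All other faces have length at least 4, so Euler's formula gives $|E(G')|\leq2n-4+T/2$.
The triangular faces are also faces of the plane graph induced by those $w$ vertices, so $T\leq2w$.
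Hence $|E(G')|\leq2n+w$, as required.
\end{proof}

\end{document}
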